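\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\def\M{{\bf M}}

\begin{document}

\title[Heat kernel bounds on ancient solutions]{\bf Heat kernel bounds on ancient $\kappa$ solutions from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Q.~S.~Zhang's Gaussian bounds for the conjugate heat kernel of an ancient $\kappa$ solution to the Ricci flow with Type I scalar curvature decay. The lower bound comes first, by comparison with the Euclidean heat kernel. The upper bound is deduced from the same comparison and the semigroup property.

No Sobolev or log Sobolev inequality, Moser iteration, entropy, gradient estimate or Harnack inequality is needed.
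\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

Our aim is to prove, by elementary means, the main theorem of Q.~S.~Zhang's paper \cite{Z}. It gives Gaussian bounds for the fundamental solution of the conjugate heat equation on an ancient $\kappa$ solution whose scalar curvature decays like $1/|t|$. Such bounds are the Ricci flow counterpart of those of Li and Yau \cite{LY}. In \cite{Z} they are used to recover Perelman's theorem \cite{P} on backward limits of 3 dimensional ancient $\kappa$ solutions from the $W$ entropy, without the reduced distance.

Several proofs of bounds of this kind are known. The one in \cite{Z} combines a Sobolev inequality, Moser's iteration, Davies' exponential weights \cite{Da} and a Hamilton type gradient estimate. It then gets the lower bound from the upper bound and a Harnack inequality. Cao and Zhang \cite{CZ} and Xu \cite{X} pass from an on-diagonal bound to a Gaussian one by Grigor'yan's iteration \cite{Gr} and a gradient estimate. Zhu \cite{Zhu} uses a Davies type double integral estimate, Coulibaly-Pasquier \cite{Co} a stochastic method, and Buzano and Yudowitz \cite{BY} log Sobolev inequalities for a weighted operator. For flows with much weaker curvature control there are the entropy methods of Bamler and Zhang \cite{BZ} and Bamler \cite{B}; see also \cite{ZZ}. Many of these works cover flows that are not considered here. All of them rely on an inequality of Sobolev type or on a gradient or Harnack estimate, and most rely on both.

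For the theorem of \cite{Z} these tools can be avoided. The proof below has three main steps. First, the Laplacian comparison theorem shows that the Euclidean heat kernel, written with the evolving distance, is a subsolution of the heat equation after its singular time and a supersolution before it. This gives a pointwise lower bound and a Gaussian moment bound for the heat kernel. Second, by the lower bound and non-collapsing, a fixed fraction of the value of a solution at any point is an average over a ball at an earlier time. This fraction is controlled by the total mass, and the on-diagonal upper bound follows. Third, we insert the Gaussian factor by taking the geometric mean of two bounds and applying the moment bound once.

These steps have the following antecedents. The subsolution is that of Cheeger and Yau \cite{CY}, and the cut locus is handled by Calabi's trick \cite{Ca}. That lower bounds for a heat kernel can imply upper bounds was discovered by Grigor'yan, Hu and Lau \cite{GHL}, and their result was recently completed by Li and Sun \cite{LS}. Those papers treat symmetric, time independent Dirichlet forms, and we do not use their theorems. The splitting of the kernel in our second step is Doeblin's minorization device from the theory of Markov chains (see \cite{MT}). The principle behind the third step, that on-diagonal bounds improve to Gaussian ones, is familiar from \cite{Da} and \cite{Gr}. Our contribution is the way these ideas are combined, in particular the two absorption arguments of Steps 2 and 3, which require no symmetry of the kernel.

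We now fix the notation, which follows \cite{Z}. Throughout, $\M$ is a connected $n$ dimensional manifold without boundary, compact or not. For a Ricci flow $g(t)$ on $\M$, we write $R$ for the scalar curvature, $d(x,y,t)$ for the distance, $B(x,r,t)$ for a geodesic ball and $|\cdot|_t$ for the volume. The volume of the Euclidean unit ball is $\omega_n$.

\begin{definition}\label{defk}
A solution of $\partial_t g=-2Ric$ on $\M\times(-\infty,0]$ is called an ancient $\kappa$ solution, $\kappa>0$, if the following hold.

1. Each $g(t)$ is complete, with bounded and nonnegative curvature operator.

2. For all $x_0\in\M$, $t_0\le0$ and $r>0$, if $|Rm|\le r^{-2}$ on the set
\[
\{(x,t)\ |\ d(x,x_0,t)<r,\ \ t_0-r^2<t<t_0\},
\]
then $|B(x_0,r,t_0)|_{t_0}\ge\kappa r^n$.
\end{definition}

As in \cite{Z}, the ball in 2 is allowed to be all of $\M$. With $\tau=-t$, the conjugate heat equation reads
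\begin{equation}\label{conj}
\partial_\tau u=\Delta u-Ru.
\end{equation}
Its heat kernel, i.e.\ its minimal positive fundamental solution, is denoted by $G(x,\tau;x_0,\tau_0)$, $\tau>\tau_0\ge0$. The following is Theorem 1.1 of \cite{Z}, with explicit constants in the exponents.

\begin{theorem}\label{main}
Let $(\M,g(t))$ be an $n$ dimensional ancient $\kappa$ solution. Let $D_0>0$ and $0<T\le\infty$, and assume that $R(\cdot,t)\le D_0/(1+|t|)$ whenever $-T\le t\le0$.

(i). There is a constant $a=a(n,\kappa,D_0)$ such that, for $x,x_0\in\M$ and $0\le\tau_0<\tau\le T$, with $t_0=-\tau_0$,
\[
\begin{aligned}
G(x,\tau;x_0,\tau_0)
&\le\frac{a}{\omega_n(\tau-\tau_0)^{n/2}}
\exp\Big(-\frac{d^2(x,x_0,t_0)}{16(\tau-\tau_0)}\Big)\\
&\le\frac{a}{|B(x,\sqrt{\tau-\tau_0},t_0)|_{t_0}}
\exp\Big(-\frac{d^2(x,x_0,t_0)}{16(\tau-\tau_0)}\Big).
\end{aligned}
\]

(ii). Suppose $T=\infty$, so that the solution is of Type I. Put $b_1=4^{-D_0}/8$. There is a constant $a_1=a_1(\kappa,D_0)$ such that, for $x,x_0\in\M$ and $\tau=-t>0$,
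\[
\frac{1}{a_1\tau^{n/2}}e^{-d^2(x,x_0,t)/(b_1\tau)}
\le G(x,\tau;x_0,\tau/2)\le
\frac{a_1}{\tau^{n/2}}e^{-b_1d^2(x,x_0,t)/\tau}.
\]
\end{theorem}

{\it Remark.} Besides the existence and the basic properties of $G$, the proof quotes only the Laplacian comparison theorem and Bishop's volume bound for $Ric\ge0$. The maximum principle is applied only at a point where a maximum is attained, so noncompactness causes no extra work. The number $16$ can be replaced by any number larger than $4$, at the cost of increasing $a$; see the end of Section 2.

\section{Proof of Theorem \ref{main}: the Gaussian bounds}

The proof consists of four steps. The first three give part (i), and the last one reads off part (ii). Since no constant will depend on $T$, we may take $T$ finite. From now on subscripts refer to the reversed time, which lies in $[0,T]$. Thus $g_\tau=g(-\tau)$, and $d_\tau$, $B_\tau$, $dg_\tau$ are the distance, balls and volume element of $g_\tau$.

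Nonnegativity of the curvature operator gives $0\le Ric\le Rg$ and $|Rm|\le C_nR$. Hence $0\le\partial_\tau g_\tau\le(2D_0/\tau)g_\tau$, and so
\begin{equation}\label{dist}
d_\sigma\le d_\tau\quad\text{if }\sigma\le\tau,
\qquad
d_\tau\le2^{D_0}d_\sigma\quad\text{if }\tau/2\le\sigma\le\tau.
\end{equation}
For $\sigma<\tau$ and $\varphi\ge0$ write
\[
P_{\tau,\sigma}\varphi(x)=\int G(x,\tau;z,\sigma)\varphi(z)\,dg_\sigma(z).
\]
We use the standard qualitative properties of $G$ on a complete flow with bounded curvature (\cite{Gu}, \cite{CTY}, \cite[Chapters 24, 26]{Cetc}). The kernel is positive and continuous. If $\varphi$ is bounded and continuous, then $P_{\tau,\sigma}\varphi$ solves (\ref{conj}) for $\tau>\sigma$ and takes the initial value $\varphi$ continuously. One has $P_{\tau,\sigma}P_{\sigma,\tau_0}=P_{\tau,\tau_0}$. Finally,
\begin{equation}\label{mass}
\int G(x,\tau;z,\sigma)\,dg_\tau(x)=1,
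\qquad
\int G(x,\tau;z,\sigma)\,dg_\sigma(z)\le1,
\end{equation}
where the inequality holds because $R\ge0$.

\medskip
{\bf Step 1.} Comparison with the Euclidean kernel.

For $p\in\M$ and a real number $c$, define, for $s\ne c$,
\[
\Gamma(z,s)=|s-c|^{-n/2}\exp\Big(-\frac{d_s^2(p,z)}{4(s-c)}\Big).
\]
Wherever $d^2=d_s^2(p,z)$ is smooth, $|\nabla d^2|^2=4d^2$, and therefore
\begin{equation}\label{key}
(\partial_s-\Delta)\Gamma=-\frac{\Gamma}{4(s-c)}\big(2n-\Delta d^2+\partial_sd^2\big).
\end{equation}
The last factor is nonnegative: $\Delta d^2\le2n$ by Laplacian comparison, and $\partial_sd^2\ge0$ by (\ref{dist}). So $\Gamma$ is a supersolution of the heat equation for $s<c$ and a subsolution for $s>c$. As $0\le R\le D_0/s$, the maximum principle gives the next lemma. The details, including the cut locus, are written out in the appendix.

\begin{lemma}\label{comp}
Let $0\le\sigma<\tau\le T$.

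(a). If $c>\tau$, then $P_{\tau,\sigma}[\Gamma(\cdot,\sigma)]\le\Gamma(\cdot,\tau)$.

(b). If $c<\sigma$ and $\sigma>0$, then $P_{\tau,\sigma}[\Gamma(\cdot,\sigma)]\ge(\sigma/\tau)^{D_0}\,\Gamma(\cdot,\tau)$.
\end{lemma}

In (a), take $p=x$ and $c=2\tau-\sigma$, and evaluate at $x$. This yields the moment bound
\begin{equation}\label{moment}
\int G(x,\tau;z,\sigma)\exp\Big(\frac{d_\sigma^2(x,z)}{8(\tau-\sigma)}\Big)dg_\sigma(z)\le2^{n/2}.
\end{equation}
In (b), let $c\uparrow\sigma$. Then $(4\pi)^{-n/2}\Gamma(\cdot,\sigma)$ tends to $0$ uniformly outside any ball about $p$, and its integral over such a ball tends to $1$. Since $G(x,\tau;\cdot,\sigma)$ is continuous and integrable, we obtain the lower bound
\begin{equation}\label{lower}
G(x,\tau;p,\sigma)\ge\frac{2^{-D_0}}{(4\pi(\tau-\sigma))^{n/2}}
\exp\Big(-\frac{d_\tau^2(x,p)}{4(\tau-\sigma)}\Big),
\qquad\tau/2\le\sigma<\tau.
\end{equation}

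\medskip
{\bf Step 2.} The on-diagonal upper bound.

Define the constants
\[
\mu=\min\{2^{-D_0},(C_nD_0)^{-1/2}\},\qquad
c_0=2^{-D_0}(4\pi)^{-n/2}e^{-1/4},\qquad
\gamma=c_0\kappa\mu^n.
\]
Let $\tau/2\le\sigma<\tau$, $h=\tau-\sigma$ and $B=B_\sigma(x,\mu\sqrt h)$. On $\M\times[\sigma,\tau]$ we have $|Rm|\le C_nD_0/h\le(\mu\sqrt h)^{-2}$, because $h\le\sigma$. This time interval contains $[\sigma,\sigma+\mu^2h]$, so non-collapsing gives $\int_Bdg_\sigma\ge\kappa\mu^nh^{n/2}$. By (\ref{dist}), $d_\tau(x,\cdot)\le\sqrt h$ on $B$. Hence (\ref{lower}) and (\ref{mass}) show that the function
\[
k=G(x,\tau;\cdot,\sigma)-c_0h^{-n/2}{\bf 1}_B
\]
satisfies $k\ge0$ and $\int k\,dg_\sigma\le1-\gamma$. In particular $\gamma\le1$.

Now fix $\tau_0\in[0,T)$ and a continuous, compactly supported function $\varphi\ge0$ with $\int\varphi\,dg_{\tau_0}=1$. Put $u(\cdot,\tau)=P_{\tau,\tau_0}\varphi$. By (\ref{mass}), $u$ is bounded and has mass $1$ at each time. If also $\sigma>\tau_0$, the semigroup property gives
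\begin{equation}\label{split}
\begin{aligned}
u(x,\tau)&=\int k\,u(\cdot,\sigma)\,dg_\sigma+c_0h^{-n/2}\int_Bu(\cdot,\sigma)\,dg_\sigma\\
&\le(1-\gamma)\sup_{\M}u(\cdot,\sigma)+c_0h^{-n/2}.
\end{aligned}
\end{equation}
Write $\theta=\tau-\tau_0$ and let
\[
A=\sup_{\M\times(\tau_0,T]}\theta^{n/2}u(x,\tau)<\infty.
\]
Apply (\ref{split}) with $h=\epsilon\theta$, where $\epsilon=\gamma/(2n)$. This is allowed since $\epsilon\le1/2$ and $\theta\le\tau$. Multiplying by $\theta^{n/2}$ and taking the supremum, we find
\[
A\le\frac{1-\gamma}{(1-\epsilon)^{n/2}}A+c_0\epsilon^{-n/2}
\le\Big(1-\frac\gamma2\Big)A+c_0\epsilon^{-n/2}.
\]
Here we used $(1-\epsilon)^{n/2}\ge1-n\epsilon=1-\gamma/2$ and $1-\gamma\le(1-\gamma/2)^2$. Therefore
\begin{equation}\label{diag}
u(x,\tau)\le A_0\,\theta^{-n/2},\qquad A_0=2c_0\gamma^{-1}\epsilon^{-n/2},
\end{equation}
and $A_0$ depends only on $n$, $\kappa$ and $D_0$.

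\medskip
{\bf Step 3.} The Gaussian upper bound.

Keep the same $u$, and let $\rho(x)$ be the $g_{\tau_0}$ distance from $x$ to the support of $\varphi$. Consider
\[
E=\sup_{\M\times(\tau_0,T]}\theta^{n/2}e^{\rho^2(x)/(16\theta)}u(x,\tau).
\]
This is finite, since (\ref{moment}) with $\sigma=\tau_0$ gives $u(x,\tau)\le2^{n/2}e^{-\rho^2(x)/(8\theta)}\sup\varphi$.

Given $(x,\tau)$, take $\sigma=\tau_0+\theta/4$. At time $\sigma$ we have two bounds for $u$, one from (\ref{diag}) and one from the definition of $E$. Their geometric mean is
\[
u(z,\sigma)\le2^n\sqrt{A_0E}\;\theta^{-n/2}e^{-\rho^2(z)/(8\theta)}.
\]
Since $d_{\tau_0}\le d_\sigma$, the triangle inequality gives $\rho^2(x)\le2\rho^2(z)+2d_\sigma^2(x,z)$. Consequently
\[
\begin{aligned}
u(x,\tau)&=\int G(x,\tau;z,\sigma)u(z,\sigma)\,dg_\sigma(z)\\
&\le2^n\sqrt{A_0E}\;\theta^{-n/2}e^{-\rho^2(x)/(16\theta)}
\int G(x,\tau;z,\sigma)e^{d_\sigma^2(x,z)/(8\theta)}dg_\sigma(z).
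\end{aligned}
\]
As $\tau-\sigma\le\theta$, the last integral is at most $2^{n/2}$ by (\ref{moment}). Thus $E\le2^{3n/2}\sqrt{A_0E}$, that is, $E\le8^nA_0$.

This bound does not involve $\varphi$. Shrinking the support of $\varphi$ to the point $x_0$, we conclude that
\begin{equation}\label{upper}
G(x,\tau;x_0,\tau_0)\le8^nA_0\,\theta^{-n/2}e^{-d_{\tau_0}^2(x,x_0)/(16\theta)}.
\end{equation}
This is the first inequality in (i), with $a=8^n\omega_nA_0$. The second is Bishop's bound $|B(x,r,t_0)|_{t_0}\le\omega_nr^n$.

\medskip
{\bf Step 4.} Proof of part (ii).

Use (\ref{lower}) with $\sigma=\tau/2$, and (\ref{upper}) with $\tau_0=\tau/2$. In view of (\ref{dist}), they give
\[
\frac{2^{-D_0}}{(2\pi\tau)^{n/2}}e^{-d_\tau^2(x,x_0)/(2\tau)}
\le G(x,\tau;x_0,\tau/2)\le
\frac{2^{n/2}8^nA_0}{\tau^{n/2}}e^{-b_1d_\tau^2(x,x_0)/\tau}.
\]
Since $b_1\le2$, this is (ii) with a constant $a_1$ depending on $n$, $\kappa$ and $D_0$. Finally, letting $r\to0$ in Definition \ref{defk} shows that $\kappa\le\omega_n$. As $\omega_n\to0$ when $n\to\infty$, only finitely many dimensions occur for a given $\kappa$. So $a_1$ can be chosen to depend on $\kappa$ and $D_0$ alone. The theorem is proved. \qed

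\medskip
{\it Remark.} To replace $16$ by a given $\beta>4$, pick $q\in(4,\beta)$. Lemma \ref{comp}(a) with $c=\sigma+q(\tau-\sigma)/4$ gives (\ref{moment}) with $q$ in place of $8$ and with $(q/(q-4))^{n/2}$ on the right. Now repeat Step 3 with $\beta$ in the definition of $E$, using
\[
\sigma=\tau_0+\frac{\beta-q}{2\beta}\,\theta,
\qquad
\frac{\rho^2(x)}{\beta}\le\frac{\rho^2(z)}{\beta-q}+\frac{d_\sigma^2(x,z)}{q}.
\]
Flat ${\bf R}^n$ shows that no $\beta<4$ is possible.

\section{Applications to Type I ancient solutions}

The study of backward limits calls for the heat kernel with pole at time $0$, estimated in the metric at time $\tau$. Two sided bounds for this kernel were proved by Xu \cite[Section 3]{X}, building on \cite{CZ}. Here we derive them from Section 2, for poles at any time. This section is not part of the proof of Theorem \ref{main}.

\begin{proposition}\label{app}
Under the assumptions of Theorem \ref{main}(ii), with $n\ge2$, there is a constant $a_2=a_2(n,\kappa,D_0)$ such that, for $x,x_0\in\M$, $0\le\tau_0<\tau$ and $\theta=\tau-\tau_0$,
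\[
\frac{1}{a_2\theta^{n/2}}e^{-d_\tau^2(x,x_0)/\theta}
\le G(x,\tau;x_0,\tau_0)\le
\frac{a_2}{\theta^{n/2}}e^{-d_\tau^2(x,x_0)/(32\theta)}.
\]
\end{proposition}

\begin{proof}
We recall Lemma 8.3(b) of \cite{P}: if $Ric\le(n-1)K$ on $\M$ at time $\tau$, then $\partial_\tau d_\tau\le2(n-1)(\frac23Kr+r^{-1})$ for every $r>0$. Take $(n-1)K=D_0/\tau$ and $r=\sqrt\tau$, and integrate. We get $d_\tau\le d_{\tau_0}+C\sqrt\theta$ with $C=C(n,D_0)$. The upper bound now follows from (\ref{upper}).

For the lower bound, let $\sigma=\tau_0+\theta/2$, so that $\sigma\ge\tau/2$. By the upper bound at time $\sigma$, Bishop's volume bound and (\ref{mass}), there is $L=L(n,\kappa,D_0)$ such that $G(\cdot,\sigma;x_0,\tau_0)$ has mass at least $1/2$ in $B_\sigma(x_0,L\sqrt\theta)$. For $z$ in this ball, (\ref{dist}) gives
\[
d_\tau^2(x,z)\le2d_\tau^2(x,x_0)+2\cdot4^{D_0}L^2\theta.
\]
Hence, by the semigroup property and (\ref{lower}),
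\[
G(x,\tau;x_0,\tau_0)\ge\frac12\cdot\frac{2^{-D_0}}{(2\pi\theta)^{n/2}}
\exp\Big(-\frac{d_\tau^2(x,x_0)}{\theta}-4^{D_0}L^2\Big).\qedhere
\]
\end{proof}

Write $u=G(\cdot,\tau;x_0,0)=(4\pi\tau)^{-n/2}e^{-f}$. The proposition shows that $f\ge-C$ everywhere and $f(x_0,\tau)\le C$, with $C$ independent of $\tau$. The first inequality bounds Perelman's entropy from below:
\[
W=\int\big[\tau(|\nabla f|^2+R)+f-n\big]u\,dg_\tau\ge-C-n.
\]
The second prevents the rescaled kernels from vanishing in a backward limit based at $x_0$. These are the two uniform estimates used in \cite[Section 3]{Z} to show that such a limit is a gradient shrinking soliton. We refer there for the rest of that argument.

\section{Appendix}

We give the details of the maximum principle argument used in Step 1.

\medskip
{\bf Proof of Lemma \ref{comp}.}
We treat the two cases together, with the upper sign for (a) and the lower sign for (b). For $s\in[\sigma,\tau]$ define
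\[
v(\cdot,s)=P_{s,\sigma}\varphi\quad\text{in case (a)},\qquad
v(\cdot,s)=(s/\sigma)^{D_0}P_{s,\sigma}[\Gamma(\cdot,\sigma)]\quad\text{in case (b)}.
\]
Here $\varphi$ is any continuous, compactly supported function with $0\le\varphi\le\Gamma(\cdot,\sigma)$. It suffices to prove that $w=\pm(v-\Gamma)\le0$, because in case (a) we can then let $\varphi$ increase to $\Gamma(\cdot,\sigma)$.

The function $v$ is bounded and nonnegative. Since $0\le R\le D_0/s$, it satisfies $\pm(\partial_s-\Delta)v\le0$. We have $w\le0$ at $s=\sigma$. If $\M$ is noncompact, then at spatial infinity $\Gamma\to\infty$ in case (a) and $\Gamma\to0$ in case (b), uniformly in $s$. So $\limsup w\le0$ there. Suppose that $w$ is positive somewhere. Then, for some $\delta>0$, the function $w-\delta(s-\sigma)$ attains a positive maximum at a point $(z_1,s_1)$ with $s_1>\sigma$.

If $z_1=p$, put $r=d_{s_1}(p,\cdot)$. Otherwise put $r=\eta+d_{s_1}(p_\eta,\cdot)$, where $\eta>0$ is small and $p_\eta$ is the point at distance $\eta$ from $p$ on a minimizing $g_{s_1}$ geodesic from $p$ to $z_1$. In either case $r^2$ is smooth near $z_1$, and $r(z_1)=d_{s_1}(p,z_1)$. By the triangle inequality and (\ref{dist}), $r\ge d_s(p,\cdot)$ for all $s\le s_1$. At $(z_1,s_1)$ we have $|\nabla r^2|^2=4r^2$, and Laplacian comparison gives $\Delta r^2\le2n+o(1)$ as $\eta\to0$.

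Let $\tilde\Gamma$ be the function obtained from $\Gamma$ by replacing $d_s(p,\cdot)$ with the time independent function $r$. Then $\pm\tilde\Gamma\ge\pm\Gamma$ for $s\le s_1$, with equality at $(z_1,s_1)$. Hence $\pm(v-\tilde\Gamma)-\delta(s-\sigma)$, which is smooth near $(z_1,s_1)$, also has a maximum over $\{s\le s_1\}$ at that point. There, by the computation (\ref{key}),
\[
\delta\le\pm(\partial_s-\Delta)(v-\tilde\Gamma)
\le\frac{\Gamma(z_1,s_1)}{4|s_1-c|}\big(\Delta r^2-2n\big)\le o(1).
\]
Letting $\eta\to0$ gives a contradiction. \qed

\begin{thebibliography}{Cetc}

\bibitem[B]{B} R. H. Bamler, {\it Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[BZ]{BZ} R. H. Bamler and Q. S. Zhang, {\it Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017), 396--450.

\bibitem[BY]{BY} R. Buzano and L. Yudowitz, {\it Gaussian upper bounds for the heat kernel on evolving manifolds}, arXiv:2007.07112.

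\bibitem[Ca]{Ca} E. Calabi, {\it An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem[CZ]{CZ} X. Cao and Q. S. Zhang, {\it The conjugate heat equation and ancient solutions of the Ricci flow}, Adv. Math. 228 (2011), 2891--2919.

\bibitem[CTY]{CTY} A. Chau, L.-F. Tam and C. Yu, {\it Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011), 55--85.

\bibitem[CY]{CY} J. Cheeger and S.-T. Yau, {\it A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem[Cetc]{Cetc} B. Chow et al., {\it The Ricci flow: techniques and applications. Part III}, Math. Surveys Monogr. 163, Amer. Math. Soc., 2010.

\bibitem[Co]{Co} K. A. Coulibaly-Pasquier, {\it Stochastic proof of upper bound for the heat kernel coupled with geometric flow, and Ricci flow}, arXiv:1212.5112.

\bibitem[Da]{Da} E. B. Davies, {\it Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

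\bibitem[Gr]{Gr} A. Grigor'yan, {\it Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. 45 (1997), 33--52.

\bibitem[GHL]{GHL} A. Grigor'yan, J. Hu and K.-S. Lau, {\it Obtaining upper bounds of heat kernels from lower bounds}, Comm. Pure Appl. Math. 61 (2008), 639--660.

\bibitem[Gu]{Gu} C. M. Guenther, {\it The fundamental solution on manifolds with time-dependent metrics}, J. Geom. Anal. 12 (2002), 425--436.

\bibitem[LS]{LS} B. Li and Y. Sun, {\it Near-diagonal lower bounds do imply sub-Gaussian upper bounds for heat kernels: where analysis meets probability}, arXiv:2611.39189.

\bibitem[LY]{LY} P. Li and S.-T. Yau, {\it On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[MT]{MT} S. P. Meyn and R. L. Tweedie, {\it Markov chains and stochastic stability}, Springer, 1993.

\bibitem[P]{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

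\bibitem[X]{X} G. Xu, {\it An equation linking $W$-entropy with reduced volume}, arXiv:1211.6354.

\bibitem[ZZ]{ZZ} L. Zhang and Z. Zhang, {\it Finite time noncollapsing K\"ahler-Ricci flow: Gaussian type heat kernel, Gromov-Hausdorff limits}, arXiv:2610.21824.

\bibitem[Z]{Z} Q. S. Zhang, {\it Heat kernel bounds, ancient $\kappa$ solutions and the Poincar\'e conjecture}, arXiv:0812.2460.

\bibitem[Zhu]{Zhu} M. Zhu, {\it Davies type estimate and the heat kernel bound under the Ricci flow}, arXiv:1311.5950.

\end{thebibliography}

\end{document}
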